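\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Tay}{\mathsf{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PPi}{\boldsymbol{\Pi}}

\title{Root extraction and Taylor's formula in regularity structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bruned's theorem that the renormalisation maps of
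Bruned--Hairer--Zambotti are generated recursively by admissible maps. The
theorem rests on a factorisation at the root and on a commutation with the
structure group. We obtain both from the uniqueness of the solution to one
recursion on trees. The computations reduce to Taylor's formula for
polynomials, and no coassociativity or pre-Lie structure is used.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hairer's regularity structures \cite{Hai14} give a meaning to subcritical
systems such as
\[
 (\partial_t-\Delta)u_i=\sum_j F_i^j(u,\nabla u)\,\xi_j ,
\]
whose noises $\xi_j$ are too rough for the products to be defined classically.
The solution is expanded locally over a space $\CT$ of decorated trees. A model
turns these trees into functions centred at a base point, and a structure group
$G$ moves that point. The canonical models of the mollified noises usually have
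no limit, so they have to be corrected by linear maps $M$ on $\CT$.

Two descriptions of such maps are in use. In \cite{BHZ19}, one contracts
families of negative subtrees in all possible ways and weights them by a
character $\ell$. The resulting maps $M_\ell$ form the group
$\mathfrak{R}[\mathscr{T}]$. In \cite{Bru18}, one starts from an
\emph{admissible} map $R$, now often called a preparation map, which commutes
with $G$. One applies it at the root and then repeats the procedure in every
branch. The resulting maps $M=M^\circ R$ form the set
$\mathfrak{R}_{ad}[\mathscr{T}]$. The main theorem of that work,
\cite[Thm~4.1]{Bru18}, states that
\[
 \mathfrak{R}[\mathscr{T}]\subset\mathfrak{R}_{ad}[\mathscr{T}] .
\]

Its proof has two separate parts. The factorisation $M_\ell=M_\ell^\circ R_\ell$
is obtained by composing two partial coproducts and recombining their sums. The
commutation of $R_\ell$ with $G$ is deduced from a coassociativity theorem of
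\cite{BHZ19}. Bailleul and Bruned \cite[Prop.~4]{BB21} later derived the
commutation in a few lines from the associativity of a product $\star$. There
the work lies in the construction of $\star$ by the Guin--Oudom procedure and in
its duality with the coproduct, both due to Bruned and Manchon \cite{BM23}. Root
extraction is also studied directly, in wider settings, in \cite{BSS25} and
\cite[Thm~7.43]{CHP25}.

The aim of this note is to replace both parts by one observation. Let $\CI_a$
graft a tree onto a new root, and let $\Tay$ denote formal Taylor expansion.
Given a multiplicative map $F$ which commutes with derivatives, we look for a
multiplicative map $\phi$ such that
\[
 \phi\,\CI_a(\tau)=(\CI_a\otimes\id)\,\phi\tau+\Tay F\,\CI_a(\tau).
\]
Once its values on polynomials are fixed, $\phi$ is unique. It therefore equals
$(\id\otimes F)\delta$, where $\delta$ is the solution for $F=\id$. Taking
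$F\in G$ gives the commutation, and taking $F=M_\ell^\circ$ gives the
factorisation. From the literature we take only the definitions and the fact
that they make sense.

The closest earlier ideas are the following. The root extraction $R_\ell$ is due
to \cite{Bru18}. So is a recursion for a coproduct on forests with a
distinguished tree \cite[Sec.~4.2]{Bru18}, of which \eqref{e:keepcut} below is
the evaluation on a character. A recursive root extraction also appears in
\cite[Def.~3.19]{BMi25}. Testing an identity between multiplicative maps on
planted trees is the method of \cite[Sec.~8.1]{Hai14} and of the appendix of
\cite{Bru18}, and Proposition~\ref{p:comm} is a form of the coassociativity
proved there. Our contribution is the reduction of the whole theorem to
Lemma~\ref{l:unique}.

Section~\ref{s:group} contains this lemma and its application to $G$.
Section~\ref{s:adm} recalls the definition of admissible maps, and
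Section~\ref{s:link} completes the proof of the theorem. The last two sections
are not needed for that proof. Section~\ref{s:model} checks that admissible maps
produce models, and Section~\ref{s:ex} gives an example.

\section{Structure group}\label{s:group}

We fix the notation for trees, introduce the recursion, and apply it to the
structure group.

\subsection{Decorated trees}

Fix a scaling $\s\in\{1,2,\dots\}^{d+1}$ and put $|k|_\s=\sum_i\s_ik_i$ for
$k\in\N^{d+1}$. Fix also a finite set of types $\mathfrak t$, each with a degree
$|\mathfrak t|_\s$. Types of positive degree are \emph{kernels} and types of
negative degree are \emph{noises}. A decorated tree
$\tau=T^{\mathfrak n}_{\mathfrak e}$ is a rooted tree whose edges carry types,
together with maps $\mathfrak n:N_T\to\N^{d+1}$ and
$\mathfrak e:E_T\to\N^{d+1}$ on its nodes and edges. We write $\|\tau\|$ for its
number of noise edges, and its degree is
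\[
 |\tau|_\s=\sum_{v\in N_T}|\mathfrak n(v)|_\s
 +\sum_{e\in E_T}\big(|\mathfrak t(e)|_\s-|\mathfrak e(e)|_\s\big).
\]

Let $\CH$ be the span of \emph{all} decorated trees. It is an algebra for the
tree product, which merges the roots and adds their decorations. A single node
decorated by $n$ is written $X^n$, with $\one=X^0$ and $X_i=X^{\mathbf e_i}$.
For a label $a=(\mathfrak t,k)$, the \emph{planted} tree $\CI_a(\tau)$ joins
$\tau$ to a new undecorated root by an edge of type $\mathfrak t$ and decoration
$k$. We set $a+m=(\mathfrak t,k+m)$. The noise symbols are the planted trees
$\Xi_{\mathfrak l}=\CI_{(\mathfrak l,0)}(\one)$. Every tree factorises uniquely
as
\begin{equation}\label{e:factor}
 \tau=X^n\prod_j\CI_{a_j}(\tau_j),
\end{equation}
and we call the $\tau_j$ its \emph{branches}. Thus $\CH$ is the free commutative
algebra on the $X_i$ and the planted trees. By a \emph{morphism} we mean a
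unital algebra morphism, and by a \emph{polynomial} a polynomial in the $X_i$.

As in \cite{Bru18}, the model space $\CT\subset\CH$ is spanned by the set
$B_\circ$ of trees which strongly conform to a normal, complete and subcritical
rule \cite[Sec.~5]{BHZ19}, noise edges ending in undecorated leaves. The factors
and branches of a tree of $B_\circ$ lie in $B_\circ$. Only finitely many trees
of $B_\circ$ lie below any given degree, so the set $B_\circ^-$ of those of
negative degree is finite. It is understood that
\begin{equation}\label{e:noise}
 \text{every tree of $B_\circ^-$ contains a noise.}
\end{equation}
This is used tacitly in the proof of \cite[Thm~4.1]{Bru18}.
Remark~\ref{r:sharp} gives the exact statement when it is dropped.

Let $\CT_+$ be the free commutative algebra on the $X_i$ and on symbols
$\CJ_a(\tau)$, where $a$ is a kernel label, $\tau\in B_\circ$ and
$|\CI_a(\tau)|_\s>0$. For all other pairs $(a,\tau)$ we put $\CJ_a(\tau)=0$. A
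character $g$ of $\CT_+$ defines a morphism $\Gamma=\Gamma_g$ of $\CH$ by
\begin{equation}\label{e:Gamma}
 \Gamma X_i=X_i+g(X_i),\qquad
 \Gamma\CI_a(\tau)=\CI_a(\Gamma\tau)+P_a(\tau),\qquad
 P_a(\tau)=\sum_m\frac{X^m}{m!}\,g\big(\CJ_{a+m}(\tau)\big).
\end{equation}
The sum is finite, so $P_a(\tau)$ is a polynomial. These maps preserve $\CT$,
and their restrictions form the structure group $G$ of the regularity structure
$\mathscr T$.

\subsection{A recursion with Taylor terms}

Define derivations $D_0,\dots,D_d$ of $\CH$ by
\[
 D_iX_j=1_{i=j}\,\one,\qquad D_i\,\CI_a(\tau)=\CI_{a+\mathbf e_i}(\tau).
\]
They commute with each other. We call a morphism $F:\CH\to\CH$
\emph{differential} if $FD_i=D_iF$ for all $i$. By the Leibniz rule, it is
enough to check this on the generators.

Let $\CS$ be the space of formal series $\sum_\sigma\sigma\otimes h_\sigma$,
indexed by all trees $\sigma$, with coefficients $h_\sigma\in\CH$. It is an
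algebra, because a tree is a product of two trees in only finitely many ways.
The maps $\CI_a\otimes\id$ and $\id\otimes F$ act on $\CS$ term by term. The
\emph{Taylor series} of $h\in\CH$ is
\[
 \Tay h=\sum_{m\in\N^{d+1}}\frac{X^m}{m!}\otimes D^mh\;\in\CS .
\]
Given a morphism $F$ of $\CH$, consider the following equations for a morphism
$\phi:\CH\to\CS$:
\begin{equation}\label{e:rec}
 \phi X_i=\Tay FX_i,\qquad
 \phi\,\CI_a(\tau)=(\CI_a\otimes\id)\,\phi\tau+\Tay F\,\CI_a(\tau).
\end{equation}
They prescribe $\phi$ on each generator in terms of its values on trees with
fewer edges, so they have exactly one solution. We write $\delta$ for the
solution with $F=\id$.

\begin{lemma}\label{l:unique}
If $F$ is differential, the solution of \eqref{e:rec} is $(\id\otimes F)\delta$.
\end{lemma}

\begin{proof}
Apply the morphism $\id\otimes F$ to the equations for $\delta$. It commutes
with $\CI_a\otimes\id$, and $(\id\otimes F)\Tay=\Tay F$ because $F$ is
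differential.
\end{proof}

\begin{proposition}\label{p:comm}
For every $\Gamma$ as in \eqref{e:Gamma}, one has
$\delta\,\Gamma=(\id\otimes\Gamma)\delta$.
\end{proposition}

\begin{proof}
We have $D_iP_a(\tau)=P_{a+\mathbf e_i}(\tau)$, so $\Gamma$ is differential. For
a polynomial $P$, Taylor's formula reads
\[
 \delta P=P(X\otimes\one+\one\otimes X)=\Tay P .
\]
Hence $\delta\Gamma X_i=\Tay\Gamma X_i$, and
\begin{align*}
 \delta\Gamma\,\CI_a(\tau)
 &=\delta\,\CI_a(\Gamma\tau)+\delta P_a(\tau)\\
 &=(\CI_a\otimes\id)\,\delta\Gamma\tau+\Tay\,\CI_a(\Gamma\tau)+\Tay P_a(\tau)\\
 &=(\CI_a\otimes\id)\,\delta\Gamma\tau+\Tay\Gamma\,\CI_a(\tau).
\end{align*}
So the morphism $\delta\Gamma$ solves \eqref{e:rec} with $F=\Gamma$, and
Lemma~\ref{l:unique} applies.
\end{proof}

\section{Admissible maps}\label{s:adm}

This section recalls the recursive renormalisation of \cite[Sec.~3.1]{Bru18}.

\begin{definition}\label{d:adm}
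A linear map $R:\CT\to\CT$ is \emph{admissible} if:
\begin{enumerate}
\item it fixes the $X_i$, the noises and the other planted trees of $B_\circ$;
\item $R(X^k\tau)=X^kR\tau$ for all $k$ and $\tau$;
\item for $\tau\in B_\circ$, every tree occurring in $R\tau-\tau$ has fewer
noises than $\tau$;
\item for $\tau\in B_\circ$, every tree occurring in $R\tau-\tau$ has degree
greater than $|\tau|_\s$;
\item $R\Gamma=\Gamma R$ for all $\Gamma\in G$.
\end{enumerate}
\end{definition}

The renormalisation map $M=M_R$ of an admissible $R$ is defined, together with a
multiplicative map $M^\circ$, by
\begin{equation}\label{e:M}
 M=M^\circ R,\qquad
 M^\circ\Big(X^n\prod_j\CI_{a_j}(\tau_j)\Big)=X^n\prod_j\CI_{a_j}(M\tau_j)
 \quad(\tau_j\in B_\circ).
\end{equation}
These equations have exactly one solution. Indeed, they express
$M\tau=M^\circ\tau+M^\circ(R\tau-\tau)$ through the values of $M$ on trees which
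have either fewer noises than $\tau$, or as many noises and fewer edges. Since
$R\one=\one$, we get $M\one=\one$ and $M^\circ\Xi_{\mathfrak l}=\Xi_{\mathfrak l}$.
The set of all maps $M_R$ is denoted by $\mathfrak R_{ad}[\mathscr T]$.

\section{Link with the renormalisation group}\label{s:link}

We now prove the main result.

\begin{theorem}[{\cite[Thm~4.1]{Bru18}}]\label{t:main}
Every $M_\ell\in\mathfrak R[\mathscr T]$ equals $M_{R_\ell}$, where
$R_\ell=(\ell\otimes\id)\delta$ is admissible. In particular,
$\mathfrak R[\mathscr T]\subset\mathfrak R_{ad}[\mathscr T]$.
\end{theorem}

We first recall the definition of $M_\ell$. We then leave its root component
unevaluated and find a second instance of \eqref{e:rec}.

\subsection{The renormalisation group}

Let $\CT_-$ be the algebra of forests of trees in $B_\circ^-$. The map
$\Delta^-:\CT\to\CT_-\otimes\CT$ is given by
\begin{equation}\label{e:Deltam}
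 \Delta^-T^{\mathfrak n}_{\mathfrak e}
 =\sum_A\sum_{\mathfrak n_A,\varepsilon}
 \frac1{\varepsilon!}\binom{\mathfrak n}{\mathfrak n_A}\,
 (A,\,\mathfrak n_A+\pi\varepsilon,\,\mathfrak e)\otimes
 (T/A,\,[\mathfrak n-\mathfrak n_A]_A,\,\mathfrak e+\varepsilon).
\end{equation}
Here $A$ runs over the subgraphs of $T$, and $\mathfrak n_A\le\mathfrak n$ over
the decorations of the nodes of $A$. Edges are oriented away from the root. The
map $\varepsilon$ decorates the edges outside $A$ which start at a node of $A$,
and $\pi\varepsilon(v)$ is its sum over those starting at $v$. The tree $T/A$ is
obtained by contracting each component of $A$, and $[\,\cdot\,]_A$ adds up the
node decorations in each component. Factorials and binomial coefficients are
products over edges and nodes. A forest with a component outside $B_\circ^-$ is
set to zero. In all remaining terms the contracted tree lies in $B_\circ$: this
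is what completeness of the rule is for, and it is the meaning of the assertion
that $\Delta^-$ takes values in $\CT_-\otimes\CT$.

Following \cite[Sec.~4.1]{Bru18}, $\mathfrak R[\mathscr T]$ consists of the maps
$M_\ell=(\ell\otimes\id)\Delta^-$, where $\ell$ is a character of $\CT_-$
vanishing on planted trees and on trees with a non-zero root decoration. We
regard $\ell$ as a linear form on $\CH$, equal to $1$ on $\one$ and to $0$ on
all other trees outside $B_\circ^-$. It has finite support, so $\ell\otimes\id$
is defined on $\CS$. For every tree $\sigma$,
\begin{equation}\label{e:ell}
 \ell(\one)=1,\qquad \ell(X_i\sigma)=0,\qquad \ell(\CI_a(\sigma))=0 .
\end{equation}

Subgraphs with an isolated node do not contribute to \eqref{e:Deltam}, so $A$ is
determined by its edges. We may now count every node outside $A$ as a one-node
component, and let $\mathfrak n_A$ and $\varepsilon$ range there too. This does
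not change $M_\ell$, because $\ell(X^m)=1_{m=0}$.

Accordingly, a \emph{cutting} $c$ of $\tau=T^{\mathfrak n}_{\mathfrak e}$
consists of a set $A\subset E_T$ of kept edges, a decoration
$\mathfrak n_A\le\mathfrak n$ of $N_T$, and a decoration $\varepsilon$ of
$E_T\setminus A$. Its \emph{pieces} are the components of $(N_T,A)$, decorated
as in \eqref{e:Deltam}. We write $\sigma_c$ for the piece containing the root,
$\tau/c$ for the decorated contracted tree, and
\[
 w_\ell(c)=\frac1{\varepsilon!}\binom{\mathfrak n}{\mathfrak n_A}
 \prod_{\text{non-root pieces }\sigma}\ell(\sigma).
\]
Then
\begin{equation}\label{e:cut}
 M_\ell=(\ell\otimes\id)\,\delta_\ell,\qquad\text{where}\qquad
 \delta_\ell\,\tau=\sum_c w_\ell(c)\;\sigma_c\otimes\tau/c .
\end{equation}
The node decorations of the pieces bound $\varepsilon$, so only finitely many
cuttings with a given root piece have $w_\ell(c)\neq0$. Hence \eqref{e:cut}
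defines $\delta_\ell:\CH\to\CS$ and extends $M_\ell$ to $\CH$.

\subsection{Factorisation at the root}

Let $M_\ell^\circ$ be the morphism of $\CH$ which fixes the $X_i$ and sends
$\CI_a(\tau)$ to $\CI_a(M_\ell\tau)$. It is differential, as one sees on the
generators.

\begin{proposition}\label{p:fact}
One has $\delta_\ell=(\id\otimes M_\ell^\circ)\delta$.
\end{proposition}

\begin{proof}
To cut the tree \eqref{e:factor} is to cut $X^n$ and each planted factor
independently. The weights, the root pieces and the contracted trees all
multiply. Moreover,
\[
 \delta_\ell X^n=\sum_{m\le n}\binom nm X^m\otimes X^{n-m}
 =(X\otimes\one+\one\otimes X)^n .
\]
So $\delta_\ell$ is a morphism, and $\delta_\ell X_i=\Tay M_\ell^\circ X_i$.

A cutting of $\CI_a(\tau)$ is a cutting $c$ of $\tau$ together with a choice for
the new edge. If this edge is kept, the root piece becomes $\CI_a(\sigma_c)$ and
nothing else changes. If it is cut and $\varepsilon$ takes the value $m$ on it,
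the root piece is $X^m$, the weight gains the factor $\ell(\sigma_c)/m!$, and
the contracted tree is $\CI_{a+m}(\tau/c)$. Summing over $c$ gives
\begin{equation}\label{e:keepcut}
 \delta_\ell\,\CI_a(\tau)=(\CI_a\otimes\id)\,\delta_\ell\tau
 +\sum_m\frac{X^m}{m!}\otimes\CI_{a+m}(M_\ell\tau).
\end{equation}
The last sum is $\Tay M_\ell^\circ\CI_a(\tau)$. So $\delta_\ell$ solves
\eqref{e:rec} with $F=M_\ell^\circ$, and Lemma~\ref{l:unique} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Applying $\ell\otimes\id$ to Propositions~\ref{p:fact} and~\ref{p:comm} gives
\[
 M_\ell=M_\ell^\circ R_\ell,\qquad R_\ell\,\Gamma=\Gamma R_\ell .
\]
These are the recursion \eqref{e:M} and condition 5 of Definition~\ref{d:adm}.
Applying $\ell\otimes\id$ to
\[
 \delta(X_i\tau)=(X_i\otimes\one+\one\otimes X_i)\,\delta\tau,\qquad
 \delta\,\CI_a(\tau)=(\CI_a\otimes\id)\,\delta\tau+\Tay\,\CI_a(\tau),
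\]
and using \eqref{e:ell}, we get $R_\ell(X_i\tau)=X_iR_\ell\tau$ and
$R_\ell\CI_a(\tau)=\CI_a(\tau)$. Together with $R_\ell\one=\one$, this gives
conditions 1 and 2.

For the character $\ell_0$ which vanishes on $B_\circ^-$, we have
$M_{\ell_0}=\id$, so Proposition~\ref{p:fact} says that
$\delta=\delta_{\ell_0}$. Thus $R_\ell\tau$ is the part of the sum defining
$M_\ell\tau$ in which all non-root pieces equal $\one$. Let $\tau\in B_\circ$.
The cutting whose root piece is also $\one$ contributes $\tau$. Every other
non-zero term has $\sigma_c\in B_\circ^-$ and is a multiple of
$\tau/c\in B_\circ$, so $R_\ell$ preserves $\CT$. For such a term,
\[
 \|\tau/c\|=\|\tau\|-\|\sigma_c\|<\|\tau\|,\qquad
 |\tau/c|_\s=|\tau|_\s-|\sigma_c|_\s>|\tau|_\s ,
\]
where the first inequality uses \eqref{e:noise}, and the second identity holds
because $\varepsilon$ enters the two degrees with opposite signs. These are
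conditions 3 and 4. So $R_\ell$ is admissible, and $M_\ell=M_{R_\ell}$ by
uniqueness in \eqref{e:M}.
\end{proof}

Condition 3 makes $R_\ell$ invertible on $\CT$, so
$M_\ell^\circ=M_\ell R_\ell^{-1}$ preserves $\CT$ as well.

\begin{remark}\label{r:sharp}
We used \eqref{e:noise} only for condition 3. Without it,
$M_\ell\in\mathfrak R_{ad}[\mathscr T]$ holds if and only if $\ell$ vanishes on
the noise-free trees of $B_\circ^-$. The proof above gives sufficiency.
Conversely, condition 3 forces an admissible $R$, and hence $M_R$, to fix every
noise-free tree $\sigma$, whereas the coefficient of $\one$ in $M_\ell\sigma$ is
$\ell(\sigma)$. If condition 3 counts edges instead of noises, our proof applies
to every $\ell$.
\end{remark}

\begin{remark}
Formula \eqref{e:Deltam} lets $\varepsilon$ put derivatives on noise edges, as in
\cite{BHZ19}. If one requires noise edges to stay undecorated and discards these
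terms, it suffices to set $D_i\CI_a(\tau)=0$ for noise labels $a$. The maps
$\Gamma$ and $M_\ell^\circ$ remain differential, and for such labels the sum in
\eqref{e:keepcut} reduces to its term $m=0$, which is again
$\Tay M_\ell^\circ\CI_a(\tau)$. The rest of the proof is unchanged.
\end{remark}

\section{Renormalised models}\label{s:model}

For completeness, we show that every admissible $R$, and so every $M_\ell$,
yields a model. The construction and the argument for $\Gamma_{xy}$ follow
\cite[Sec.~3.2]{Bru18}. We define the model through $M$, so that the bound on
$\Pi_x$ needs no induction.

Fix smooth functions $\xi_{\mathfrak l}$ and compactly supported integrable
kernels $K_{\mathfrak t}$ on $\mathbb R^{d+1}$. Let $\PPi$ be the multiplicative
evaluation of trees given by
\[
 (\PPi X_i)(y)=y_i,\qquad
 \PPi\,\CI_{(\mathfrak l,k)}(\one)=\partial^k\xi_{\mathfrak l},\qquad
 \PPi\,\CI_{(\mathfrak t,k)}(\tau)=\partial^k(K_{\mathfrak t}*\PPi\tau).
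\]
Let $M=M_R$. We define $F_x=\Gamma_{g_x}$ by $g_x(X_i)=-x_i$ and
\[
 g_x\big(\CJ_{(\mathfrak t,k)}(\tau)\big)=-\partial^kQ_x^{\mathfrak t,\tau}(0).
\]
Here $Q_x^{\mathfrak t,\tau}$ is the Taylor polynomial at $x$ of
$K_{\mathfrak t}*\PPi MF_x\tau$, made of the terms with
$|m|_\s<|\mathfrak t|_\s+|\tau|_\s$. This is a recursion on the number of edges
of $\tau$, and it shows that the coefficients of $F_x\tau$ are smooth in $x$.
For $g=g_x$, the polynomial $P_{(\mathfrak t,k)}(\tau)$ in \eqref{e:Gamma} is
$-\partial^kQ_x^{\mathfrak t,\tau}(X)$. On $\CT$, set
\[
 \Pi_x=\PPi MF_x,\qquad \Pi_x^\circ=\PPi M^\circ F_x,\qquad
 \Gamma_{xy}=F_x^{-1}F_y\in G .
\]
The map $\Pi_x^\circ$ is multiplicative. It sends $X_i$ to $y_i-x_i$ and agrees
with $\PPi$ on noises. By \eqref{e:M} and condition 5,
\begin{equation}\label{e:Pi}
 \Pi_x=\Pi_x^\circ R,\qquad
 \Pi_x^\circ\,\CI_{(\mathfrak t,k)}(\tau)
 =\partial^k\big(K_{\mathfrak t}*\Pi_x\tau-Q_x^{\mathfrak t,\tau}\big).
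\end{equation}
These are the recursive formulae for the renormalised model in \cite{Bru18}.

\begin{proposition}
The pair $(\Pi,\Gamma)$ is a smooth model. That is,
$\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$ and $\Pi_x\Gamma_{xy}=\Pi_y$. Moreover,
writing $r=\sum_i|x_i-y_i|^{1/\s_i}$, for $\tau,\sigma\in B_\circ$ and uniformly
over $x\ne y$ in a compact set,
\[
 (\Pi_x\tau)(y)=O\big(r^{|\tau|_\s}\big),\qquad
 \text{the coefficient of $\sigma$ in $\Gamma_{xy}\tau$ is }
 O\big(r^{|\tau|_\s-|\sigma|_\s}\big).
\]
\end{proposition}

\begin{proof}
The algebraic identities hold by definition. For a planted tree
$\mu\in B_\circ$ and any $m$,
\begin{equation}\label{e:bound}
 (\partial^m\Pi_x^\circ\mu)(y)=O\big(r^{|\mu|_\s-|m|_\s}\big).
\end{equation}
If the exponent is not positive, this follows from boundedness. Otherwise it
follows from \eqref{e:Pi} and Taylor's formula, since $|y_i-x_i|\le r^{\s_i}$.
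By multiplicativity, $(\Pi_x^\circ\tau)(y)=O(r^{|\tau|_\s})$ for all
$\tau\in B_\circ$. The same then holds for $\Pi_x=\Pi_x^\circ R$, by
condition~4.

The bound on $\Gamma_{xy}$ holds for noises and for
$\Gamma_{xy}X_i=X_i+x_i-y_i$, and it is stable under products. Suppose it holds
for $\tau$, and let $\CI_a(\tau)\in B_\circ$ have degree $\alpha$. Then
$\Gamma_{xy}\CI_a(\tau)=\CI_a(\Gamma_{xy}\tau)+P$, where $P$ contains only
monomials $X^m$ with $|m|_\s<\alpha$. It remains to bound their coefficients.
Applying $\Pi_x^\circ$ gives
\[
 P(\cdot-x)=\Pi_y^\circ\,\CI_a(\tau)-\Pi_x^\circ\,\CI_a(\Gamma_{xy}\tau).
\]
Take the derivative $\partial^m$ at $y$, with $|m|_\s<\alpha$. The first term on
the right vanishes by \eqref{e:Pi}. The second is $O(r^{\alpha-|m|_\s})$ by
\eqref{e:bound} and the hypothesis on $\tau$. Therefore
\[
 \partial^mP(0)=\sum_n\frac{(x-y)^n}{n!}\,\partial^{m+n}P(y-x)
 =O\big(r^{\alpha-|m|_\s}\big).\qedhere
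\]
\end{proof}

\section{An example}\label{s:ex}

The mechanism of the proof can be seen in the generalised KPZ equation. Here
$\s=(2,1)$, there is one kernel $\CI$ of degree $2$, and there is one noise
$\Xi$ of degree $-\frac32-\kappa$. The tree $\Xi\,\CI(X_1\Xi)$ has degree
$-2\kappa$. Let $\ell$ take the value $C$ on it and vanish on the rest of
$B_\circ^-$.

Let $h$ be a linear combination of polynomials and of trees $\CI(\mu)$, and put
$\tau_h=\Xi\,\CI(\Xi h)$. The factor $X_1$ of the root piece can only come from
the Taylor series of $h$, so
\[
 R_\ell\,\tau_h=\tau_h+C\,D_1h .
\]
On the other hand, $\Gamma\tau_h=\tau_{\Gamma h}+\Xi P$ for a polynomial $P$,
and $R_\ell$ fixes $\Xi P$. Hence
\[
 (R_\ell\Gamma-\Gamma R_\ell)\,\tau_h=C\,(D_1\Gamma-\Gamma D_1)h=0 .
\]
On these trees, the commutation of $R_\ell$ with $G$ is exactly the statement
that $\Gamma$ commutes with $D_1$.

\end{document}
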